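\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tC}{\widetilde C}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip{\bf Proof:} }

\begin{document}

\begin{center}
{\bf A Short Proof of the Schubert Calculus for Maps\\
from a Riemann Surface to a Grassmannian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf 0. Introduction.}
One of the first predictions of quantum cohomology was the formula of Vafa and Intriligator \cite{I}. It gives, as a sum over roots of unity, the number of maps of degree $d$ from a fixed Riemann surface of genus $g$ to the Grassmannian $G=G(r,k)$ which carry given points into given special Schubert varieties. The difficulty in proving it is that the scheme of maps is not compact, while the quot scheme which compactifies it may be singular or too large.

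Bertram \cite{B1} showed that for large $d$ this number is well defined (his Theorem 1.4 and Propositions 1.5 and 1.7), and that lowering the genus by one amounts to inserting the Euler polynomial (his Theorem 2.1). With the genus one computation of \cite{BDW}, this gave the formula for $r=2$ (his Theorem 3.4). The general case has since been proved in two ways. One is degeneration to genus zero, as in Siebert and Tian \cite{ST}, who use the composition law of \cite{RT}; the genus zero theory is also developed in \cite{B2} and \cite{Bu}. The other, due to Marian and Oprea \cite{MO1}, is to construct a virtual class on the quot scheme, localize, and sum the resulting integrals over products of symmetric powers of the curve. That route still needs \cite{BDW} and \cite{B1} to show that the answer counts maps.

\medskip

The purpose of this paper is to give one short proof of all the statements of \cite{B1} just listed, and of the formula for every $r$. The main point is a single inequality, Proposition 1.3. It says that a map cannot save more in degree than it loses by failing incidence conditions or by failing to glue at nodes. It concerns only honest maps from a smooth curve, and it takes the place of the three boundary analyses in \cite{B1}. It shows that the count is the degree of a finite \'etale cover, so we may compute it on a rational curve with $g$ nodes. There it is given by the Porteous formula on the smooth quot scheme of ${\bf P}^1$, whose intersection numbers are found by rotating a flag.

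As a result we need nothing about the dimension, irreducibility or flatness of quot schemes in positive genus. We also use no virtual classes, no localization and no Gromov--Witten theory. What we do use is the existence of quot schemes \cite{G}, the deformation theory of maps \cite[II.1]{K}, Kleiman's transversality theorem, the irreducibility of the moduli space of stable curves, and two classical formulas for Chern classes.

\medskip

Several of the ideas are borrowed. The nodal degeneration, the use of general translates, and the remark that a base point can absorb only one incidence condition come from \cite{B1}, as does the Hessian computation at the end. Gluing by a class on the quot scheme which extends the diagonal of $G\times G$ appears in \cite{MO2} and \cite{Go}, and that class represents the quantum Euler class of \cite{A}. Bounding $h^1$ by global generation is used to prove enumerativity in \cite{LP}. The rotation in \S3 is an elementary modification of the kind used in \cite{B2} and \cite{Be}. Its $r$th iterate is the embedding $E\mapsto E(-p)$ of \cite{BDW} and \cite[Theorem 2]{MO1}, and the identity it yields is a form of the rim hook rule of \cite{BCF}.

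\bigskip

\noindent{\bf 1. Counting on the Space of Maps.}
We work over ${\bf C}$. Fix $0<r<k$, let $G$ be the Grassmannian of $r$-planes in $V={\bf C}^k$, and let $S$ and $Q$ be its universal subbundle and quotient bundle. We also write $V$ for the trivial bundle with fiber $V$. Put
$$n=r(k-r),\qquad D=kd-n(g-1).$$

If $1\le l\le r$ and $U\subset V^*$ has dimension $r+1-l$, the scheme $Y\subset G$ on which $U\to S^*$ fails to be injective is a {\it special subvariety}. It is reduced and irreducible of codimension $l$, and it represents $c_l(S^*)$.

Let $X_1,\dots,X_r$ be the elementary symmetric polynomials in $x_1,\dots,x_r$, so that $X_i$ has weight $i$. Let $\epsilon=(-1)^{r-1}$, and let $\cR$ be the set of roots of $z^k=\epsilon$. The letter $I$ always denotes an $r$-element subset of $\cR$. We write $P(I)$ for the value of a polynomial $P(X_1,\dots,X_r)$ when the $x_i$ are the elements of $I$, and we set
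$$e_I=\prod_{\zeta\in I}\ \prod_{\eta\in\cR-I}(\zeta-\eta).$$

\st{Theorem 1.1:} Suppose $d\ge g(k^2+4k+n)+3$. Let $C$ be an irreducible projective curve of arithmetic genus $g$, smooth or nodal, and let $p_1,\dots,p_N$ be distinct smooth points of $C$. Let $Y_1,\dots,Y_N$ be general special subvarieties whose codimensions $l_i$ add up to $D$, and put $M=X_{l_1}\cdots X_{l_N}$. Then the scheme
$$\Sigma(C)=\{f\in Mor_d(C,G)\ |\ f(p_i)\in Y_i\mbox{ for all }i\}$$
is finite and reduced, and
$$\#\Sigma(C)=\sum_I M(I)\,e_I^{\,g-1}.$$

In particular the count does not depend on the curve, the points or the general $Y_i$. Extended linearly in $M$, it is the Gromov invariant $N_d(P,g)$ of \cite{B1}. The proof has three steps.

\medskip

{\bf Step 1:} A dimension count for maps from the normalization of $C$.

{\bf Step 2:} The identification of $\#\Sigma(C)$ with a Chern number on the quot scheme of ${\bf P}^1$.

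{\bf Step 3:} The evaluation of that number.

\medskip

Keep the notation of the theorem. Let $C$ have $\nu\ge0$ nodes, let $\pi:\tC\to C$ be the normalization, and let $u_j,v_j$ be the points over the $j$th node. Put $B=\sum(u_j+v_j)$. The scheme $Mor_d(C,G)$ is the subscheme of $Mor_d(\tC,G)$ defined by the equations $f(u_j)=f(v_j)$.

\st{Definition:} A map $f:\tC\to G$ is {\it good} if $H^1(\tC,f^*S^*(-B))=0$.

\medskip

This is an open condition. Since $TG$ is a quotient of $S^*\otimes V$, it implies that $H^1(\tC,f^*TG(-B))=0$. So the good maps of degree $d'$ form a smooth scheme of dimension $kd'-n(g-1)+n\nu$, on which evaluation at the points of $B$ is a submersion to $(G\times G)^\nu$.

\st{Lemma 1.2:} The maps of degree $d'$ which are not good form a family of dimension at most $(k-1)d'+\kappa$, where $\kappa=g(k^2+4k)+n$.

\pf If $f$ is not good, Serre duality gives a nonzero section $\sigma$ of $f^*S\otimes K(B)\subset V\otimes K(B)$, where $K$ is the canonical bundle of $\tC$. Since $K(B)$ has degree $2g-2$, the section $\sigma$ lies in a fixed vector space of dimension at most $2gk$.

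Fix $\sigma$, and let $L\subset V$ be the line subbundle which it generically spans. Then $2-2g\le\deg L\le0$. The maps $f$ in question correspond to the subbundles $E=f^*S$ containing $L$. These form an open subset of a quot scheme of $V/L$, with tangent space $H^0(H)$, where $H=(E/L)^*\otimes V/E$. We have
$$\deg H=(k-r)(d'+\deg L)+(r-1)d'\le(k-1)d'.$$
Moreover $H$ is a quotient of $(V/L)^*\otimes V$, and $(V/L)^*$ is the kernel of $V^*\to L^*$. Hence
$$h^1(H)\le k\bigl(h^0(L^*)+k\,h^1(\cO)\bigr)\le k(2g+kg).$$
By Riemann--Roch, $h^0(H)\le(k-1)d'+n+k(2g+kg)$. Adding $2gk$ for the choice of $\sigma$ gives the lemma.

\medskip

We measure how far a map $f:\tC\to G$ is from satisfying our conditions by
$$s_j=\dim\bigl(f(u_j)+f(v_j)\bigr)-r,\qquad s=\sum_j s_j,\qquad m=\#\{i\ |\ f(p_i)\notin Y_i\}.$$
Thus $f$ lies in $\Sigma(C)$ exactly when $\deg f=d$ and $s=m=0$.

\st{Proposition 1.3:} For general $Y_1,\dots,Y_N$, every map $f:\tC\to G$ with
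$$\deg f+s+m\le d$$
is good and lies in $\Sigma(C)$. The scheme $\Sigma(C)$ is finite and reduced, and each of its points sends $p_i$ to a smooth point of $Y_i$.

\pf We use Kleiman's theorem \cite{Kl} for the action of a product of copies of $GL(V)$ on a product of copies of $G$. It says that under a fixed morphism from a variety, the preimage of a general translate of a subvariety is empty or has the expected dimension, and that it is smooth if both varieties are smooth.

Fix $d'=\deg f$, the numbers $s_j$, and the set of $m$ indices at which $f(p_i)\notin Y_i$. There are finitely many choices. Since each $l_i\le r$, the remaining incidence conditions have total codimension at least $D-rm$. So for general $Y_i$ they are not satisfied anywhere on a fixed family of maps of dimension less than $D-rm$.

By Lemma 1.2, the maps which are not good form a family of dimension at most
$$(k-1)(d-m)+\kappa\ \le\ (k-1)d+\kappa-rm\ <\ D-rm,$$
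because $r\le k-1$ and $d>\kappa+n(g-1)$. Thus $f$ is good.

The pairs of planes which span a space of dimension $r+s_j$ have codimension $(r-s_j)(k-r-s_j)=n-ks_j+s_j^2$ in $G\times G$. So the good maps with the given $d'$ and $s_j$ form a family of dimension at most
$$k(d'+s)-n(g-1)-\sum s_j^2\ \le\ D-km-\sum s_j^2 .$$
As $k>r$, this dimension is less than $D-rm$ unless $m=s=0$ and $d'=d$. This proves the first statement.

Finally, the good maps in $Mor_d(C,G)$ form a smooth open subscheme of dimension $D$. Apply Kleiman's theorem to it, and to the singular and smooth loci of $\prod Y_i$. This gives the second statement.

\bigskip

\noindent{\bf 2. Reduction to Genus Zero.}
Let $U_i\subset V^*$ be the subspace defining $Y_i$. A subsheaf $E\subset V$ of rank $r$, on $C$ or on $\tC$, is locally free near each $p_i$. Write $E_p$ for its fiber at $p$, and call $E$ {\it incident} if none of the maps $U_i\to E_{p_i}^*$ is injective. For $E=f^*S$ this means that $f(p_i)\in Y_i$ for all $i$.

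\st{Lemma 2.1:} Let the $Y_i$ be as in Proposition 1.3, and let $E\subset V$ be an incident subsheaf of rank $r$. Suppose that either

\smallskip

(a) $E$ is a sheaf on $C$ and $\chi(E)=-d+r(1-g)$, or

(b) $E$ is a sheaf on $\tC$ of degree $-d$, and each map $E_{u_j}\oplus E_{v_j}\to V$ has rank at most $r$.

\smallskip

\noindent Then $E=f^*S$ for some $f\in\Sigma(C)$.

\pf In both cases $E$ defines a map to $G$ on a dense open set, and this extends to $f:\tC\to G$. If $f(p_i)\notin Y_i$, then $E$ differs from $f^*S$ at $p_i$. Since the $p_i$ are distinct, they contribute at least $m$ to the colengths below.

(a) The sheaf $E$ is contained in $E'=\pi_*f^*S\cap(V\otimes\cO_C)$. This is the kernel of the surjection from $\pi_*f^*S$ onto the sum of the skyscraper sheaves $f(u_j)+f(v_j)$ at the nodes, which sends $\sigma$ to $(\sigma(u_j)-\sigma(v_j))_j$. Thus
$$\chi(E')=-\deg f+r(1-g+\nu)-(r\nu+s),$$
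and the colength of $E$ in $E'$ is $d-\deg f-s$. This is at least $m$, so Proposition 1.3 gives $f\in\Sigma(C)$. The colength is then zero, and $E'$ is the pullback of $S$ to $C$.

(b) The colength of $E$ in $f^*S$ is $d-\deg f$. The images of $E_{u_j}$ and $E_{v_j}$ span a subspace of codimension at least $s_j$ in $f(u_j)+f(v_j)$. So $u_j$ and $v_j$ together contribute at least $s_j$ to the colength. Hence $d-\deg f\ge s+m$, and Proposition 1.3 again gives $f\in\Sigma(C)$ and $E=f^*S$.

\st{Proposition 2.2:} The number $\#\Sigma(C)$ is the same for all pointed curves $(C,p_1,\dots,p_N)$ as in Theorem 1.1.

\pf We have $N\ge D/r\ge3$, so these pointed curves are stable. The moduli space of stable $N$-pointed curves of genus $g$ is irreducible (\cite{DM}, \cite{Kn}). Hence any two of them, $C_0$ and $C_1$, occur as the fibers over points $t_0,t_1$ of a flat projective family of pointed curves over an irreducible variety $T$. After shrinking $T$, all fibers are integral. Choose the $Y_i$ general for both $C_0$ and $C_1$.

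Consider the relative quot scheme of subsheaves $E\subset V$ of rank $r$ with $\chi(E)=-d+r(1-g)$. It is projective over $T$, and its universal subsheaf is locally free along the marked sections. The maximal minors of the maps $U_i\to E_{p_i}^*$ therefore define a closed subscheme $\Sigma$, proper over $T$. By Lemma 2.1(a), the fibers of $\Sigma$ over $t_0$ and $t_1$ lie in the open subscheme of maps. So they are $\Sigma(C_0)$ and $\Sigma(C_1)$.

Let $f$ be a point of one of these fibers, say $\Sigma(C)$. The bundle $f^*TG$ on $C$ contains $\pi_*((f\pi)^*TG(-B))$ with finite colength, so $H^1(C,f^*TG)=0$ by goodness. The relative scheme of maps is therefore smooth over $T$ at $f$, of relative dimension $D$. Since $f(p_i)$ is a smooth point of $Y_i$, the subscheme $\Sigma$ is cut out near $f$ by $D$ equations. In the fiber these define a reduced point. Thus $\Sigma\to T$ is \'etale at $f$.

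By properness, $\Sigma\to T$ is a finite \'etale cover of an open set containing $t_0$ and $t_1$. This open set is connected, so the two fibers have the same cardinality.

\medskip

Let $Quot_d$ be the quot scheme of subsheaves $E\subset V$ of rank $r$ and degree $-d$ on ${\bf P}^1$, and let $\cE$ be the universal subsheaf, which is locally free. Each $E^*$ is a sum of line bundles of nonnegative degree, so $H^1(E^*\otimes V/E)=0$. Hence $Quot_d$ is smooth and projective of dimension $kd+n$ for $d\ge0$. It is empty for $d<0$, and $Quot_0=G$.

The cohomology classes $c_i(\cE_p^*)$ do not depend on $p\in{\bf P}^1$. We denote them by $X_i$, so that the $x_i$ become the Chern roots. Define a polynomial $\delta(X_1,\dots,X_r)$ of weight $n$ by
$$\delta=\det(\gamma_{k-r+j-i})_{1\le i,j\le r},\qquad \sum_{a\in{\bf Z}}\gamma_at^a=\prod_{i=1}^r(1-x_it)^{-2}.$$

\st{Proposition 2.3:} $\displaystyle\#\Sigma(C)=\int_{Quot_d}\delta^{\,g}M$.

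\pf By Proposition 2.2 we may assume that $\tC={\bf P}^1$ and $\nu=g$.

We use the Porteous formula in the following form \cite[Theorem 14.4]{F}. Let $A\to A'$ be a map of bundles of ranks $a,a'$ on a smooth variety, and let $Z$ be the scheme where its rank is at most $b$. Then the class
$$\det\bigl(c_{a'-b+j-i}(A'-A)\bigr)_{1\le i,j\le a-b}$$
comes from a class supported on $Z$. On any open set where $Z$ has the expected codimension $(a-b)(a'-b)$, the latter class is $[Z]$.

For the locus in $Quot_d$ where $U_i\to\cE_{p_i}^*$ is not injective, the formula gives $X_{l_i}$. For the locus where $\cE_{u_j}\oplus\cE_{v_j}\to V$ has rank at most $r$, it gives $\delta$. The expected codimensions add up to $D+gn=\dim Quot_d$.

By Lemma 2.1(b), the intersection of all these loci lies in $Mor_d({\bf P}^1,G)$. On that open set, the $j$th locus of the second kind is the zero scheme of $\cE_{u_j}\to V/\cE_{v_j}$, which is the scheme $f(u_j)=f(v_j)$. So the intersection is the finite reduced scheme $\Sigma(C)$. Near each of its points every locus is cut out by the expected number of equations, so the loci are smooth there and meet transversally. The product of the classes is supported on $\Sigma(C)$, and each point contributes $1$.

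\bigskip

\noindent{\bf 3. The Formula of Vafa and Intriligator.}
Let $\Delta=\prod_{i<j}(x_i-x_j)$. For a subset $I$, numbered in any order, put
$$\alpha(z)=\prod_{\zeta\in I}(z-\zeta),\qquad \beta(z)=\prod_{\eta\in\cR-I}(z-\eta).$$
Then $\alpha\beta=z^k-\epsilon$, so $\alpha'(\zeta)\beta(\zeta)=k\zeta^{k-1}$ for $\zeta\in I$. It follows that
\begin{equation}\label{eI}
\prod_{\zeta\in I}\alpha'(\zeta)=(-1)^{\binom r2}\Delta(I)^2,\qquad
e_I=\prod_{\zeta\in I}\beta(\zeta)=(-1)^{\binom r2}\,\frac{\prod_{\zeta\in I}k\zeta^{k-1}}{\Delta(I)^2}.
\end{equation}

\st{Proposition 3.1:} For every integer $d$ and every $P$ of weight $kd+n$,
$$\int_{Quot_d}P=\sum_I P(I)\,e_I^{-1}.$$

\pf It suffices to treat the Schur polynomials $P_a=\det(x_j^{a_i})/\Delta$, where $a=(a_1,\dots,a_r)$ is a vector of nonnegative integers. Both sides are alternating in $a$. Replacing $a_1$ by $a_1+k$, and $d$ by $d+1$, multiplies the right side by $\epsilon$. We first show that it does the same to the left side.

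Fix $p\in{\bf P}^1$, and let $F_d\to Quot_d$ be the bundle of complete flags in $\cE_p$. It parametrizes chains of sheaves
$$E(-p)=E_0\subset E_1\subset\dots\subset E_r=E\subset V$$
with each step of colength one. Let $L_i$ be the line bundle on $F_d$ with fiber $E_i/E_{i-1}$, and take $x_i=c_1(L_i^*)$. The Gysin formula for a flag bundle \cite[\S4.1]{FP} says that $x^a=x_1^{a_1}\cdots x_r^{a_r}$ pushes forward to $P_a$.

On $F_{d+1}$, the composition $L_1\subset\cE_p\to V$ is a section of $L_1^*\otimes V$, whose top Chern class is $x_1^k$. The section vanishes exactly when $E_1\subset V(-p)$. In that case
$$E_1\subset E_2\subset\dots\subset E_r\subset E_1(p)\subset V$$
is a point of $F_d$. Conversely, a point $E'_0\subset\dots\subset E'_r$ of $F_d$ comes from the unique chain $E'_{r-1}(-p)\subset E'_0\subset\dots\subset E'_{r-1}$. Both constructions work in families. So the zero scheme is isomorphic to $F_d$, and it is empty or of the expected codimension $k$. The classes $x_1,x_2,\dots,x_r$ restrict to the classes $x_r,x_1,\dots,x_{r-1}$ of $F_d$. Since an $r$-cycle has sign $\epsilon$,
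$$\int_{F_{d+1}}x_1^k\,x^a=\int_{F_d}x_1^{a_2}\cdots x_{r-1}^{a_r}x_r^{a_1}=\epsilon\int_{F_d}x^a,$$
as claimed.

We may therefore assume that $k>a_1>\dots>a_r\ge0$. If $a=(k-1,\dots,k-r)$, then $d=0$ and $P_a=X_r^{k-r}$ is the class of a point of $G$, so the left side is $1$. For every other such $a$ the weight of $P_a$ is less than $n$, so $d<0$ and the left side is $0$.

By (\ref{eI}) and the Cauchy--Binet formula, the right side is
$$\sum_I\frac{\det(\zeta^{a_i})_{i,\,\zeta\in I}\ \det(\zeta^{j-1})_{\zeta\in I,\,j}}{\prod_{\zeta\in I}k\zeta^{k-1}}
=\det\Bigl(\frac1k\sum_{\zeta\in\cR}\zeta^{a_i+j-k}\Bigr)_{1\le i,j\le r}.$$
Since $0<a_i+j<2k$, the $(i,j)$ entry is $1$ if $a_i+j=k$ and $0$ otherwise. So the determinant is $1$ for $a=(k-1,\dots,k-r)$ and $0$ in all other cases.

\medskip

Define polynomials $y_j$ by $\sum y_jt^j=\prod(1-x_it)^{-1}$, so that $y_j$ represents $c_j(Q)$ on $G$. The {\it Euler polynomial} of \cite{B1} is the resulting expression for the top Chern class of $TG=S^*\otimes Q$:
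$$e=\prod_{i=1}^r\bigl(x_i^{k-r}+y_1x_i^{k-r-1}+\dots+y_{k-r}\bigr).$$

\st{Lemma 3.2:} $e(I)=\delta(I)=e_I$.

\pf From $\alpha\beta=z^k-\epsilon$ we get
$$\prod_{\zeta\in I}(1-\zeta t)^{-1}\equiv\prod_{\eta\in\cR-I}(1-\eta t)\pmod{t^k}.$$
Thus $y_1(I),\dots,y_{k-r}(I)$ are the coefficients of $\beta$, and $e(I)=\prod_{\zeta\in I}\beta(\zeta)=e_I$.

The same congruence, with $t=1/z$, shows that for $a<k$ the number $\gamma_a(I)$ is the coefficient of $z^{-a}$ in the expansion of $z^{2r-k}\beta(z)/\alpha(z)$ at infinity. This applies to $a=k-r+j-i$, and the residue theorem gives
$$\gamma_{k-r+j-i}(I)=\sum_{\zeta\in I}\zeta^{r-i}\,\frac{\beta(\zeta)}{\alpha'(\zeta)}\,\zeta^{j-1}.$$
So the matrix defining $\delta(I)$ is the product of two Vandermonde matrices and a diagonal one. The Vandermonde determinants are $\Delta(I)$ and $(-1)^{\binom r2}\Delta(I)$, and by (\ref{eI}) their product cancels $\prod\alpha'(\zeta)$. What remains is $\prod\beta(\zeta)=e_I$.

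\medskip

{\bf Proof of Theorem 1.1:} The scheme $\Sigma(C)$ is finite and reduced by Proposition 1.3. By Propositions 2.3 and 3.1 and Lemma 3.2,
$$\#\Sigma(C)=\int_{Quot_d}\delta^{\,g}M=\sum_I M(I)\,e_I^{\,g-1}.$$

\st{Remark:} In small degrees the invariants of \cite{B1} are defined by descending induction, using the rule $N_d(P,g)=N_{d+r}(X_r^kP,g)$. Since $X_r(I)^k=\epsilon^r=1$, this is consistent, and the formula
\begin{equation}\label{VI}
N_d(P,g)=\sum_I P(I)\,e_I^{\,g-1}
\end{equation}
holds for all $d$ and all $P$ of weight $kd-n(g-1)$. The next two theorems therefore hold in every degree.

\st{Theorem 3.3 (Induction on the genus):} If $g\ge1$ and $P$ has weight $kd-n(g-1)$, then
$$N_d(P,g)=N_d(eP,g-1).$$

\pf Combine (\ref{VI}) with $e(I)=e_I$.

\medskip

To put (\ref{VI}) in the form used in \cite{B1}, let
$$W=\sum_{i=1}^r\frac{x_i^{k+1}}{k+1},\qquad \widetilde W=W-\epsilon X_1,\qquad
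h=\det\Bigl(\frac{\partial^2\widetilde W}{\partial X_i\partial X_j}\Bigr).$$

\st{Theorem 3.4:} If $P$ has weight $kd-n(g-1)$, then
$$N_d(P,g)=(-1)^{(g-1)\binom r2}\sum_{\nabla_X\widetilde W=0}P\,h^{g-1}.$$

\pf The polynomial $W$ is the coefficient of $t^{k+1}$ in $-\log\prod(1-x_it)$. Differentiating gives $\partial W/\partial X_i=(-1)^{i-1}y_{k+1-i}$. So the critical points of $\widetilde W$ are defined by $y_{k-r+1}=\dots=y_{k-1}=0$ and $y_k=\epsilon$. These equations say that
$$(1+y_1t+\dots+y_{k-r}t^{k-r})\prod(1-x_it)=1-\epsilon t^k,$$
that is, that $\{x_1,\dots,x_r\}$ is one of the subsets $I$.

At such a point the $x_i$ are local coordinates, and the Jacobian of the $X_i$ with respect to them is $\pm\Delta$. The Hessian of $\widetilde W$ in the $x_i$ is $\prod kx_i^{k-1}$. Since the point is critical, (\ref{eI}) gives
$$h(I)=\frac{\prod_{\zeta\in I}k\zeta^{k-1}}{\Delta(I)^2}=(-1)^{\binom r2}e_I,$$
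and the theorem follows from (\ref{VI}).

\medskip

For even $r$ we have $\widetilde W=W+X_1$, as in \cite{B1}, and the case $r=2$ is Theorem 3.4 of that paper. For odd $r$, using $W+X_1$ would multiply the sum by $(-1)^d$. The conjecture stated at the end of \cite{B1} thus holds with this correction of sign, in agreement with \cite[Theorem 3]{MO1}.

\begin{thebibliography}{BDW}

\bibitem[A]{A} L. Abrams, The quantum Euler class and the quantum cohomology of the Grassmannians, Israel J. Math. 117 (2000), 335--352.

\bibitem[Be]{Be} P. Belkale, Transformation formulas in quantum cohomology, Compos. Math. 140 (2004), 778--792.

\bibitem[B1]{B1} A. Bertram, Towards a Schubert calculus for maps from a Riemann surface to a Grassmannian, Internat. J. Math. 5 (1994), 811--825.

\bibitem[B2]{B2} A. Bertram, Quantum Schubert calculus, Adv. Math. 128 (1997), 289--305.

\bibitem[BCF]{BCF} A. Bertram, I. Ciocan-Fontanine and W. Fulton, Quantum multiplication of Schur polynomials, J. Algebra 219 (1999), 728--746.

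\bibitem[BDW]{BDW} A. Bertram, G. Daskalopoulos and R. Wentworth, Gromov invariants for holomorphic maps from Riemann surfaces to Grassmannians, J. Amer. Math. Soc. 9 (1996), 529--571.

\bibitem[Bu]{Bu} A. Buch, Quantum cohomology of Grassmannians, Compositio Math. 137 (2003), 227--235.

\bibitem[DM]{DM} P. Deligne and D. Mumford, The irreducibility of the space of curves of given genus, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[F]{F} W. Fulton, {\it Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[FP]{FP} W. Fulton and P. Pragacz, {\it Schubert Varieties and Degeneracy Loci}, Lecture Notes in Math. 1689, Springer, 1998.

\bibitem[Go]{Go} T. Goller, A weighted topological quantum field theory for Quot schemes on curves, arXiv:1711.01405.

\bibitem[G]{G} A. Grothendieck, Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert, S\'eminaire Bourbaki 221 (1960/61).

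\bibitem[I]{I} K. Intriligator, Fusion residues, Modern Phys. Lett. A 6 (1991), 3543--3556.

\bibitem[Kl]{Kl} S. Kleiman, The transversality of a general translate, Compositio Math. 28 (1974), 287--297.

\bibitem[Kn]{Kn} F. Knudsen, The projectivity of the moduli space of stable curves II, Math. Scand. 52 (1983), 161--199.

\bibitem[K]{K} J. Koll\'ar, {\it Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[LP]{LP} C. Lian and R. Pandharipande, Enumerativity of virtual Tevelev degrees, arXiv:2110.05520.

\bibitem[MO1]{MO1} A. Marian and D. Oprea, Virtual intersections on the Quot scheme and Vafa--Intriligator formulas, Duke Math. J. 136 (2007), 81--113.

\bibitem[MO2]{MO2} A. Marian and D. Oprea, $GL$ Verlinde numbers and the Grassmann TQFT, Portugal. Math. 67 (2010), 181--210.

\bibitem[RT]{RT} Y. Ruan and G. Tian, A mathematical theory of quantum cohomology, J. Differential Geom. 42 (1995), 259--367.

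\bibitem[ST]{ST} B. Siebert and G. Tian, On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator, Asian J. Math. 1 (1997), 679--695.

\end{thebibliography}

\end{document}
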